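\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,array,longtable}

\newcommand{\Span}[1]{\left<#1\right>}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\aff}{\mathbb A}
\newcommand{\Oh}{\mathcal O}
\newcommand{\sH}{\mathcal H}
\newcommand{\sM}{\mathcal M}
\newcommand{\sS}{\mathcal S}
\newcommand{\sU}{\mathcal U}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\aGr}{aGr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\T}[2]{\mbox{\texttt{#1}\,(\texttt{#2})}\quad}

\newtheorem{thm}{Theorem}[section]
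\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\QED}{\ifhmode\unskip\nobreak\fi\quad\ensuremath{\mathrm{QED}}\par\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{Fano 3-folds in codimension 4,\\ Tom and Jerry with one elephant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brown, Kerber and Reid proved that each of the 115 numerical types of
codimension~4 Fano 3-fold with a Type~I projection to a Pfaffian is
realised by a Tom unprojection and by a Jerry unprojection, with
different topology. Their proof runs a computer algebra nonsingularity
test on every construction. We give a proof that needs no computer. A
single K3 surface serves as the elephant for both formats. A deformation
argument shows that it is quasismooth, and one Bertini argument treats
the rest of both 3-folds. What remains of the individual cases is a
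comparison of integers no larger than 12, in a table printed here in full.
\end{abstract}

\section{Introduction and earlier constructions}

We work over $\C$. A {\em Fano $3$-fold} is a normal projective 3-fold $X$
with $-K_X$ ample. Generators of the ring $\bigoplus H^0(X,-mK_X)$ embed
it in a weighted projective space, and $X$ is {\em quasismooth} if its
affine cone is nonsingular away from the vertex. The known families in
codimension $\le3$ are complete intersections \cite{Fl} or $5\times5$
Pfaffians \cite{Al}. In codimension~4 there is a list of candidate
Hilbert series \cite{Al}, \cite{ABR}, \cite{GRDB}, but no comparable
format for the equations.

Brown, Kerber and Reid \cite{BKR} realised 115 of these candidates, each
in at least two ways. They make a Pfaffian 3-fold $Y$ contain a plane $D$,
using the Tom and Jerry formats of Papadakis and Reid \cite{Pa}, and then
unproject $D$. The difficulty is to prove that $Y$ has only nodes. They
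sort through 15 formats for each of 162 centres of projection, and test
the Jacobian ideal of a random member of every surviving format in Magma.
Many of the families have since been constructed as sections of key
varieties, by Brown, Kasprzyk and Qureshi \cite{BKQ}, Coughlan and Ducat
\cite{CD} and Takagi (see the account in \cite{Ta}). Those constructions
give more information, for example on Picard numbers, but they also
verify quasismoothness one family at a time.

We reprove the main theorem of \cite{BKR}, which is Theorem~\ref{th!main}
below. The main point is Proposition~\ref{p!K3}. For a K3 surface,
containing a line is one condition. We show that this condition cannot
force a singularity {\em away from} the line, so that it is enough to look
along the line, where the Jacobian matrix is bidiagonal.

Several ingredients are borrowed. Constructing K3 surfaces by imposing a
weighted line is Alt{\i}nok's method \cite{Al}, \cite{Al2}. Common
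degenerations of Tom and Jerry appear in examples in \cite{Du} and
\cite{BRS}. Turning a Chern class into a deformation by a Poisson bracket
is the idea behind Kaledin's twistor deformations \cite{Ka}; see also
Hitchin \cite{Hi}. That derivations preserve the singular locus goes back
to Seidenberg \cite{Se}. Counting nodes by a Chern class, and separating
the families by Clemens' calculation of the Euler number \cite{Cl}, is the
plan of \cite{BKR}; Section~\ref{s!nodes} derives the count afresh, in
closed form.

\section{Tom, Jerry and their intersection}

\subsection{Pfaffians}\label{s!pf}
Let $V=\C^5$ have a basis $e_1,\dots,e_5$ of weights
$w_i\in\frac12\N$, and put $\si=\sum w_i$. A skew matrix
$M=\sum_{i<j}m_{ij}\,e_i\wedge e_j$ has entries that are forms of degrees
$d_{ij}=w_i+w_j>0$. Two entries are {\em opposite} if they have no index
in common. The $4\times4$ Pfaffians of $M$ define the inverse image of the
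affine cone $\aGr\subset\bigwedge^2V$ over $\Grass(2,5)$.

We use the theorem of Buchsbaum and Eisenbud \cite{BE} in the following
form. If the Pfaffian ideal $I$ has codimension~3, its quotient ring $R$
is Gorenstein, with resolution
\begin{equation}\label{eq!res}
\Oh\leftarrow\bigoplus\Oh(w_i-\si)\xleftarrow{\ M\ }
\bigoplus\Oh(-w_i-\si)\leftarrow\Oh(-2\si)\leftarrow0.
\end{equation}
Moreover, every graded first order deformation of $I$, that is, every
element of $\Hom(I,R)_0$, comes from deforming $M$ (see also \cite{KMR}).

We treat weighted projective spaces and their subschemes as stacks. Thus
$\Oh(1)$ is a line bundle, and quasismooth means smooth. A {\em node} is
an ordinary double point with trivial stabiliser.

\subsection{Three linear subspaces of $\Grass(2,5)$}
\begin{dfn}\rm
Let $F\subset\aGr$ be a coordinate vector subspace. Given variables
$x_1,\dots,x_4$, the matrix $M$ has {\em format} $F$ if its entries outside
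$F$ belong to the ideal $(x_1,\dots,x_4)$. These entries are {\em bound},
and the others are {\em free}. The formats we need are
\[
\begin{array}{ll}
\hbox{Tom$_i$:}& F=e_i\wedge V,\\[2pt]
\hbox{Jer$_{ij}$:}& F=\bigwedge^2\Span{e_k,e_l,e_m},
\quad\hbox{where }\{i,j,k,l,m\}=\{1,\dots,5\},\\[2pt]
\hbox{hook:}& F=e_1\wedge\Span{e_2,e_3}.
\end{array}
\]
Two formats are {\em equivalent} if they differ by a permutation of the
indices that preserves the weights.
\end{dfn}

In the Grassmannian, Tom$_1$ is a $\PP^3$ and Jer$_{45}$ is a $\PP^2$.
They meet in the line given by the hook. So a hook matrix, whose only free
entries are $m_{12}$ and $m_{13}$, is both a Tom and a Jerry.

The {\em core} of Tom$_1$ is the $4\times4$ skew block of its bound
entries. The core of Jer$_{45}$ is the $3\times2$ block $(m_{ij})$ with
$i\le3<j$; the only other bound entry is the {\em pivot} $m_{45}$.

\section{The main result}

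\subsection{Numerical data}\label{s!num}
A Type~I centre $P\in X$ is a point $\frac1r(1,a,b)$, with $a,b$ coprime
and $r=a+b$, whose local coordinates are global forms of weights $1,a,b$.
The numerical data of its projection are those of
\[
D=\PP(1,a,b)_{\Span{x,y,z}}\ \subset\ Y\ \subset\
\PP(1,a,b,c_1,\dots,c_4)_{\Span{x,y,z,x_1,\dots,x_4}}.
\]
The ambient space of $X$ has one more coordinate, of weight $r$, and the
Hilbert series are related by
\begin{equation}\label{eq!hilb}
P_X(t)=P_Y(t)+\frac{t^r}{1-t^r}P_D(t).
\end{equation}

The {\em numerical cases} are the codimension~4, index~1 candidates of
\cite{GRDB} marked with a Type~I centre. As in \cite{BKR}, we leave out the
one that projects to $Y_{2,2,2}\subset\PP^6$. There remain 162 cases,
belonging to 115 Hilbert series. In each of them the data of $Y$ are those
of one of Alt{\i}nok's 69 Pfaffian families, so that we have weights $w_i$
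with
\begin{equation}\label{eq!adj}
2\si=a+b+c_1+\dots+c_4.
\end{equation}
We quote one fact about these 69 families (\cite{Al}; see also \cite{CR},
Section~2).
\begin{quote}
(K3)\enspace A general skew matrix of degrees $d_{ij}$, with no format
imposed, defines a quasismooth K3 surface in $\PP(a,b,c_1,\dots,c_4)$.
\end{quote}

Section~\ref{s!table} lists the 162 cases, with a particular numbering of
the $e_i$ and the $x_i$ that we use throughout. Call all four variables
$x_i$ {\em available}, except that for Jer$_{45}$ we leave out $x_4$ if
$d_{45}=c_4$. A set of entries is {\em matched} if their degrees are the
weights of distinct available variables. The table has the following
properties, where $0\in\N$.
\begin{enumerate}
\item[(A)] $d_{13}=b$ and $a\mid d_{12}$. None of $d_{23},d_{14},d_{15}$
is a multiple of $a$ smaller than $d_{12}$.

\item[(B)] $d_{24}-c_1,\ d_{25}-c_2,\ d_{45}-c_4\in b\N$ and
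$d_{34}-c_2,\ d_{35}-c_3\in a\N$. If $d_{45}\ne c_4$, then
$d_{45}>\max c_i$ and $d_{45}-c_1\in a\N$.

\item[(C)] Consider the core of Tom$_1$ or of Jer$_{45}$. If exactly
$\nu\ge1$ available variables have weight $d$, one of the following holds:
\begin{enumerate}
\item[(i)] the core entries of degree $<d$ are matched;
\item[(ii)] $\nu=1$, and two opposite core entries have degree $d$;
\item[(iii)] the core has $\nu$ pairwise opposite entries of degree $d$
(so $\nu\le2$), and for each core entry of degree $d$, the opposite core
entries of degree $<d$ are matched.
\end{enumerate}

\item[(D)] At most one $w_i$ is zero. For distinct indices $k,l,m$, the
number $w_kw_l+w_kw_m+w_lw_m$ determines the unordered triple of weights
$w_k,w_l,w_m$.
\end{enumerate}
There are two exceptions, each taking a line or two below. The case marked
$*$ has $d_{13}=2b$, and the case marked $\dagger$ has
$d_{35}-c_3\notin a\N$.

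\subsection{Main theorem}
Say that a Tom or Jerry format {\em works} if its general matrix defines a
3-fold $Y$ that is quasismooth except for nodes on $D$.

\begin{thm}[\cite{BKR}, Theorem~3.2]\label{th!main}
In each of the $162$ numerical cases:
\begin{enumerate}
\renewcommand{\labelenumi}{(\Roman{enumi})}
\item Both {\rm Tom}$_1$ and {\rm Jer}$_{45}$ work. For each of them, the
general $Y$ is a codimension~$3$ Fano $3$-fold containing the coordinate
plane $D$. It unprojects to a quasismooth Fano $3$-fold $X\subset w\PP^7$
with terminal singularities, the given Hilbert series and the given Type~I
centre.

\item Any two inequivalent formats that work give different numbers of
nodes, and their unprojections have different Euler numbers, hence
different Betti numbers.
\end{enumerate}
Thus for each of the $115$ Hilbert series, at least two components of the
Hilbert scheme contain quasismooth Fano $3$-folds.
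\end{thm}

\subsection{Plan of the proof}
We cut $Y$ into the elephant $x=0$ and the affine piece $x=1$.
Section~\ref{s!K3} uses (A), (B) and (K3) to find a quasismooth elephant in
hook format. All the orbifold points lie on it, and we never need to
locate them. Section~\ref{s!ns} treats the affine piece using (C), and
carries out the unprojection. Section~\ref{s!nodes} counts the nodes, and
is the only place where (D) is used.

\section{An example}\label{s!exa}
Take $X\subset\PP(1,1,2,3,3,4,4,5)$ with its $\frac13(1,1,2)$ point, the
extended example of \cite{BKR}. Its entry in the table is
\texttt{223.344.455.6}\,(\texttt{12/4354}). This means that $(a,b)=(1,2)$,
that $(c_i)=(4,3,5,4)$, and that the degrees are those on the left:
\[
\begin{pmatrix}2&2&3&4\\&3&4&5\\&&4&5\\&&&6\end{pmatrix},
\qquad
\begin{pmatrix}y^2&z&0&0\\&0&x_1&zx_2\\&&yx_2&x_3\\&&&zx_4+y^2x_1
\end{pmatrix}.
\]
Conditions (A) and (B) provide the hook matrix on the right. Near the line
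$x_1=\dots=x_4=0$, the surface it defines has equations
\[
zx_4+y^2x_1=0,\qquad zx_1=y^3x_2,\qquad z^2x_2=y^2x_3.
\]
These are independent whenever $(y,z)\ne(0,0)$. The surface is very
singular elsewhere, but that does not matter.

Now consider (C). The Tom core has degrees $3,4,4,5,5,6$, so (i) holds for
$d=3,4,5$. The Jerry core has columns $(3,4,4)$ and $(4,5,5)$, and (i)
holds for $d=3,4$. For $d=5$ we use (iii): the core entries opposite to
$m_{25}$ have degrees 3 and 4, and so do those opposite to $m_{35}$.
Formula~\eqref{eq!n} gives 14 nodes for Tom$_1$ and 16 for Jer$_{45}$, as
found in \cite{BKR}.

\section{The common elephant}\label{s!K3}
In this section we set $x=0$ and work in $\PP(a,b,c_1,\dots,c_4)$, which
contains the line $L=\PP(a,b)$. Let $\sM$ be the vector space of all skew
matrices of degrees $d_{ij}$, and $\sH\subset\sM$ the hook matrices. Write
$S_M$ for the scheme defined by the Pfaffians of $M$. The group $G$ of
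graded coordinate changes and graded row and column operations acts on
$\sM$; let $\fg$ be its Lie algebra.

\subsection{Along the line}
\begin{lem}\label{l!line}
For general $M\in\sH$, the scheme $S_M$ is a quasismooth surface along $L$,
and $L$ has normal bundle $\Oh_L(-r)$. Except in case $*$, the subspace
$\sH+\fg M$ has codimension $\le1$ in $\sM$.
\end{lem}

\paragraph{Proof} Let $p,q$ be the restrictions to $L$ of $m_{12},m_{13}$.
They have no common zero, since $a\mid d_{12}$ and $b\mid d_{13}$. Modulo
$I_L^2$, the Pfaffians therefore generate the same ideal sheaf as
\begin{equation}\label{eq!three}
m_{45},\qquad qm_{24}-pm_{34},\qquad qm_{25}-pm_{35}.
\end{equation}
The degrees $f_1,f_2,f_3$ of these forms add up to $2\si$. Their
derivatives in the $x_i$ give a map
$J\colon\bigoplus_4\Oh_L(c_i)\to\bigoplus_3\Oh_L(f_j)$.

Surjectivity of $J$ is an open condition, so one example proves it. Writing
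$\bullet$ for suitable exponents, (B) allows us to take $p=y^\bullet$,
$q=z^\bullet$ and
\[
m_{24}=z^\bullet x_1,\quad m_{34}=y^\bullet x_2,\quad
m_{25}=z^\bullet x_2,\quad m_{35}=y^\bullet x_3,
\]
with $m_{45}=x_4$ or $z^\bullet x_4+y^\bullet x_1$. With columns in the
order $x_4,x_1,x_2,x_3$,
\[
J=\begin{pmatrix}1&0&0&0\\0&z^\bullet&-y^\bullet&0\\
0&0&z^\bullet&-y^\bullet\end{pmatrix}
\quad\hbox{or}\quad
\begin{pmatrix}z^\bullet&y^\bullet&0&0\\0&z^\bullet&-y^\bullet&0\\
0&0&z^\bullet&-y^\bullet\end{pmatrix},
\]
which has rank 3 everywhere on $L$. In case $\dagger$, take instead
$p=y^2$, $q=z$, $m_{45}=x_4$, $m_{24}=m_{35}=x_1$, $m_{34}=x_2$ and
$m_{25}=zx_2+yx_3$. Then the maximal minors of $J$ include $z^3-y^4$ and
$yz^2$ up to sign, and these have no common zero.

Thus $S_M$ is a quasismooth surface along $L$. The normal bundle of $L$ is
$\ker J$, which is $\Oh_L(-r)=\omega_L$ by \eqref{eq!adj}.

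An element of $\sM/\sH$ consists of eight forms on $L$, one for each bound
entry. Row and column operations applied to $M|_L=e_1\wedge(pe_2+qe_3)$
change each of $m_{23},m_{14},m_{15}$ by an arbitrary element of the ideal
$(p,q)$. By (A), this ideal is $(y^{d_{12}/a},z)$ for a suitable choice of
$z$, and contains all forms of those three degrees. The operations also
change each of the pairs $(m_{24},m_{34})$ and $(m_{25},m_{35})$ by an
arbitrary multiple of the pair $(p,q)$. So they account for the kernel of
the map $\sM/\sH\to\bigoplus H^0(\Oh_L(f_j))$ given by \eqref{eq!three}.
The coordinate changes $x_i\mapsto x_i+g_i(y,z)$ account for the image of
$H^0(J)$. Hence $\sM/(\sH+\fg M)$ embeds in
$H^1(\ker J)=H^1(\omega_L)=\C$. \QED

\subsection{Away from the line}
\begin{prop}\label{p!K3}
For general $M\in\sH$, the surface $S_M$ is quasismooth.
\end{prop}

The idea is that $L^2<0$ gives a deformation that destroys $L$ but is
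locally trivial. It leads from $S_M$ to the general Pfaffian surface
without changing the singularities, so there were none.

\paragraph{Proof} In case $*$, all the $d_{ij}$ and $c_i$ equal 2. Every
entry then moves in a linear system with no base points outside $L$, and
Bertini's theorem with Lemma~\ref{l!line} gives the result. If
$\sH+\fg M=\sM$, then $G\sH$ is dense in $\sM$ and (K3) gives the result.

Otherwise, by Lemma~\ref{l!line}, there is a skew matrix $N$, consisting of
one monomial in $y,z$ in one position, such that
\begin{equation}\label{eq!B}
B=\sH\oplus\C N\quad\hbox{satisfies}\quad B+\fg M=\sM
\quad\hbox{for general $M\in\sH$.}
\end{equation}
By (K3), the general member of $B$ defines a quasismooth K3 surface. One
of $y,z$ divides $N$, and its zero locus on this surface is a curve that
does not depend on the coefficient of $N$. Hence $\dim S_M=2$ for general
$M\in\sH$.

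Let $t$ be the coefficient of $N$, viewed as a function on $B$. Let $A$ be
the local ring of $B$ at the generic point of $\sH$; it is a discrete
valuation ring with parameter $t$. The tautological matrix defines
$\sS\to\Spec A$. By \eqref{eq!res} and \eqref{eq!adj}, this family is flat,
with $\omega_{\sS/A}\cong\Oh$ and $H^1(\Oh(n))=0$ for all $n$, and the same
holds on its fibres. The generic fibre is smooth. We have to prove that the
closed fibre $S$ is smooth, knowing only that it is smooth along $L$.

\paragraph{Step 1. Kodaira--Spencer} Put $\Omega=\Omega_{\sS/A}$ and
$T=\Omega^\vee$, and
\[
H=H^1(\Omega),\qquad E=\Ext^1(\Omega,\Oh)\supset H^1(T),\qquad
h=c_1(\Oh(1))\in H.
\]
By Grothendieck duality over the discrete valuation ring $A$ (here, graded
local duality), the Yoneda pairing
$\Span{\ ,\ }\colon H\times E\to H^2(\Oh)=A$ is perfect modulo torsion.

A derivation $\theta\in\Der_\C A=B\otimes A$ has a Kodaira--Spencer class
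$\kappa(\theta)\in E$, which lies in $H^1(T)$ exactly when $\theta$ lifts
locally to $\sS$. Modulo $t$, it also defines a first order deformation of
$S$. We claim:
\begin{enumerate}
\item[(a)] every first order deformation of $S$ to which $\Oh(1)$ extends
comes from some $\theta$;
\item[(b)] the image of $\kappa$ is $h^\perp\subset E$.
\end{enumerate}
In (a), the vanishing of $H^1(\Oh(n))$ gives a deformation of the graded
ring. By \ref{s!pf} it comes from $\sM$, and by \eqref{eq!B} from $B$. For
(b), let $I$ and $R$ be the graded ideal and ring of $\sS$. The Euler
sequence has extension class $h$. Together with the conormal sequence and
the same vanishing, it identifies $h^\perp$ with $\Hom(I,R)_0$ modulo
coordinate changes. Now $\Hom(I,R)_0/t$ embeds in the corresponding space
for $S$, so \ref{s!pf}, \eqref{eq!B} and Nakayama's lemma give (b).

\paragraph{Step 2. The Poisson bracket} The identification
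$\bigwedge^2\Omega=\omega_{\sS/A}$ on the smooth locus extends to a
homomorphism
\begin{equation}\label{eq!beta}
\textstyle\bigwedge^2\Omega\to\omega_{\sS/A}\cong\Oh
\end{equation}
on all of $\sS$. This is the fundamental class, and it can be seen directly
as follows. The scheme $\aff^6_A\times\aGr$ is Gorenstein, and smooth over
$A$ outside codimension~7, so its forms of top degree map to its dualising
sheaf. The affine cone over $\sS$ is the complete intersection in it given
by equating the ten Pl\"ucker coordinates to the $m_{ij}$. Wedging with the
differentials of these equations maps 3-forms on the cone to its dualising
sheaf. Finally, a 2-form on $\sS$ gives a 3-form on the cone, on wedging
with $d\log$ of a coordinate divided by its weight. The choice of
coordinate is immaterial on the generic fibre, hence everywhere by
flatness.

View \eqref{eq!beta} as a map $\Omega\to T$, and write
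$\al\mapsto\al^\sharp$ for the induced map $H\to H^1(T)$. Then
$\al\cdot\al'=\Span{\al,\al'^\sharp}$ is the symmetric cup product
pairing. All this restricts to $S$, where we also have the class
$\ell=c_1(\Oh_S(L))\in H^1(\Omega_S)$. With the usual normalisation of the
trace, the products of $h$ and $\ell$ are intersection numbers. Indeed,
$h\cdot h$ can be computed on the smooth generic fibre, and products with
$\ell$ are residues along $L$, where $S$ is smooth. So $h\cdot h>0$ and
$\ell\cdot\ell=-r/ab$, and
\begin{equation}\label{eq!la}
\la=\ell-\frac{\ell\cdot h}{h\cdot h}\,h
\quad\hbox{satisfies}\quad h\cdot\la=0,\quad \ell\cdot\la<0.
\end{equation}

Call $\theta$ {\em transverse} if $\theta(t)$ is a unit. If $\theta$ is not
transverse, the first order deformation of $S$ along $\theta$ still
contains $L$. The obstruction to extending a line bundle along
$\xi\in H^1(T_S)$ is the pairing of $\xi$ with its Chern class. Hence:
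\begin{enumerate}
\item[(c)] if $\theta$ induces a locally trivial deformation
$\xi\in H^1(T_S)$ with $\Span{\ell,\xi}\ne0$, then $\theta$ is transverse.
\end{enumerate}

\paragraph{Step 3. If $\theta$ is transverse, $\kappa(\theta)$ is not
torsion} Suppose that it is. Work in a small analytic neighbourhood in $B$
of a general point of $\sH$. There $\theta$ is a vector field transverse to
$\sH$. Over $t\ne0$, the surfaces $S_M$ are quasismooth and $\theta$ lifts
to the family, so its flow identifies the fibres.

Let $\omega_M$ be the 2-form on the smooth locus of $S_M$ given by the
chosen basis of $\omega_{\sS/A}$. The family is smooth near $L$, so $L$
moves to a topological cycle $L_M$ in each nearby fibre. For $t\ne0$, set
\[
\pi(M)=\int_{L_M}\omega_M\quad\hbox{and}\quad
v(M)=\int_{S_M}\omega_M\wedge\overline\omega_M.
\]
As $t\to0$, the period $\pi$ tends to the integral of a holomorphic 2-form
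over the curve $L$, which is zero. The volume $v$ is bounded below by the
positive contribution of a neighbourhood of $L$. But $|\pi|^2/v$ is
unchanged by rescaling $\omega_M$, so it is constant on the flow lines.
Therefore $\pi$ vanishes identically.

Now differentiate $\pi=0$ at a general point of $B$. By (b) and Griffiths'
formula for the derivative of a period, the real class $[L_M]$ is
orthogonal to $\omega_M$, to $\overline\omega_M$ and to all primitive
$(1,1)$ classes. It is thus a multiple of $h$, which contradicts
$L_M^2=L^2<0$.

\paragraph{Step 4. Some transverse $\theta$ lifts locally} By Step~3 and
(b), the linear form $\theta\mapsto\theta(t)\bmod t$ factors through
$h^\perp/\hbox{torsion}$. This is a direct summand of $E/\hbox{torsion}$,
so duality gives $\eta\in H$ such that
\begin{equation}\label{eq!eta}
\Span{\eta,\kappa(\theta)}\equiv\theta(t)\bmod t\quad\hbox{for all $\theta$.}
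\end{equation}
After subtracting a multiple of $h$, we may assume that $h\cdot\eta=0$.

By \eqref{eq!la} and (a), the deformation $\la^\sharp\in H^1(T_S)$ is
induced by some $\theta'$, and $\theta'$ is transverse by (c). The classes
$\kappa(\theta')$ and $\la^\sharp$ have the same image in
$\Ext^1(\Omega,\Oh_S)$. So \eqref{eq!eta} gives $\eta|_S\cdot\la\ne0$.

On the other hand $\eta^\sharp\in h^\perp$, so by (b),
$\eta^\sharp=\kappa(\theta)$ for some $\theta$. This $\theta$ lifts
locally, because $\eta^\sharp\in H^1(T)$. By the symmetry of cup product,
\[
\Span{\ell,\eta^\sharp|_S}=\ell\cdot\eta|_S=\eta|_S\cdot\la\ne0.
\]
So $\theta$ is transverse, by (c).

\paragraph{Step 5. Conclusion} Suppose that $S$ has a singular point. Take
an affine chart of $\sS$ around it on which the $\theta$ of Step~4 lifts.
The locus where $\sS/A$ is not smooth is defined by a Fitting ideal
$\mathfrak a$ of $\Omega$. Since the generic fibre is smooth,
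$\mathfrak a\cap A=(t^n)$ for some $n\ge1$. A lift of $\theta$ is an
infinitesimal automorphism of the chart covering one of $\Spec A$, so it
preserves $\mathfrak a$. Then
$\theta(t^n)=nt^{n-1}\theta(t)\in\mathfrak a$, a contradiction. \QED

\section{Nonsingularity and proof of Theorem~\ref{th!main}}\label{s!ns}

\subsection{Linear terms}
Restore the variable $x$, and let $F$ be Tom$_1$ or Jer$_{45}$. The bound
entries of $M$ take values in the graded vector space $W=\bigwedge^2V/F$.
The graded Lie algebra $\fp\subset\mathfrak{gl}(V)$ that preserves $F$ acts
on $W$. Let $U$ have a basis $\ep_1,\dots,\ep_4$ of degrees
$c_1,\dots,c_4$. The coefficients of the linear terms $x_i$ in the bound
entries form a graded linear map $C\colon U\to W$.

\begin{lem}\label{l!lin}
For general $C$, and every nonzero $u\in U$ that is homogeneous of degree
$d$,
\begin{equation}\label{eq!span}
W=W_{\ge d}+\fp\, C(u)+\Span{C(\ep_1),\dots,C(\ep_4)}.
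\end{equation}
The same holds after adding terms of higher degree to $C(u)$ and to each
$C(\ep_i)$.
\end{lem}

\paragraph{Proof} The last sentence follows from the first by descending
induction on the degree.

We first dispose of the Jerry pivot. If $d_{45}\ne c_4$, it lies in
$W_{\ge d}$ by (B). If $d_{45}=c_4$, change basis in $U$ so that only
$C(\ep_4)$ has a pivot component. An element $v\in W$ with nonzero pivot
has $\fp v=W$, by row and column operations, so we may assume that $u$ does
not involve $\ep_4$.

In every case, then, $u$ lies in the span $U'$ of the available $\ep_i$,
and $C$ is a general graded map from $U'$ to the core $K$. It is enough to
prove that $K_{<d}\subset\fp\, C(u)+C(U')$.

The algebra $\fp$ contains $\mathfrak{gl}_4$, respectively
$\mathfrak{gl}_3\oplus\mathfrak{gl}_2$, acting on $K$ in the usual way. If
$v\in K$ has maximal rank, then $\fp v\supset K$. If $v\ne0$ is homogeneous
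of smaller rank, a graded change of basis reduces it to a single entry.
Then $\fp v$ contains all the core entries except those opposite to it.

Now apply (C). In case (i), $C(U')\supset K_{<d}$. In case (ii), $C(u)$ has
maximal rank. In case (iii), $C$ is injective in degree $d$, and up to
scalars only finitely many $C(u)$ fail to have maximal rank. For each of
these, the missing entries of degree $<d$ are matched, so a general choice
of $C$ in degrees $<d$ supplies them. \QED

\subsection{Bertini on the affine piece}
\begin{prop}\label{p!nodes}
{\rm Tom}$_1$ and {\rm Jer}$_{45}$ work, and for general $Y$ the surface
$S=Y\cap(x=0)$ is quasismooth.
\end{prop}

\paragraph{Proof} Both formats contain $\sH$. By Proposition~\ref{p!K3} and
openness, $S$ is quasismooth, and hence so is $Y$ along $S$.

Set $x=1$, and restrict to the dense open set of matrices that satisfy
Lemma~\ref{l!lin}. At a point $Q\in\aff^6$, let $v_i\in W$ be the class of
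$\partial M/\partial x_i(Q)$. It equals $C(\ep_i)$ plus terms of higher
degree. Within the format, we can add a constant to any free entry, and a
constant multiple of $x_i$ to any bound entry of degree $\ge c_i$.

\smallskip
{\em Points off $D$.} Let $d$ be the least weight of an $x_i$ that is
nonzero at $Q$, and put $u=\sum_{c_i=d}x_i(Q)\ep_i$. The class $v\in W$ of
$M(Q)$ is $C(u)$ plus terms of higher degree. Consider the evaluation map
$(M,Q)\mapsto M(Q)\in\bigwedge^2V$. The image of its differential contains
$F$, and modulo $F$ it contains $W_{\ge d}$ and the $v_i$. Modulo $F$, the
tangent space to the $\mathrm{GL}(V)$ orbit of $M(Q)$ contains $\fp v$. By
Lemma~\ref{l!lin}, evaluation is transverse to every orbit. By generic
smoothness, the same is true of $M\colon\aff^6\setminus D\to\bigwedge^2V$
for general $M$. So this map avoids $0$ and is transverse to
$\aGr\setminus0$, and $Y$ is nonsingular there.

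\smallskip
{\em Points on $D$.} Since $\dim F\ge3$, a general $M$ does not vanish
anywhere on $D$. Consider the triples $(M,Q,[\xi])$, where $Q\in D$,
$M(Q)\ne0$, and $\xi\ne0$ is a conormal vector to $\aGr$ at $M(Q)$. They
form a $\PP^2$-bundle over a smooth variety. Since $M(Q)\in F\subset\aGr$,
we have $\xi\in W^\vee$. The point $Q$ is singular on $Y$ exactly when some
$\xi$ satisfies
\begin{equation}\label{eq!four}
\xi(v_1)=\dots=\xi(v_4)=0.
\end{equation}

We claim that these four equations have independent differentials at every
solution. Suppose that the combination with coefficients $u_i$, not all
zero, has zero differential. Let $d$ be the least $c_i$ with $u_i\ne0$, and
put $v=\sum u_iv_i$. Varying the bound entries shows that $\xi$ kills
$W_{\ge d}$. By varying the free entries, we can move the pair $(M(Q),\xi)$
by any element of $\fp$ while fixing the $v_i$. So $\xi$ kills $\fp v$. It
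also kills the $v_i$, so $\xi=0$ by Lemma~\ref{l!lin}. This proves the
claim.

By generic smoothness, for general $M$ the equations \eqref{eq!four} define
a finite reduced scheme in the $\PP^2$-bundle over $D$. They are linear in
$\xi$, so at a singular point $Q$ the solution $[\xi]$ is unique. Two of
the three local equations of $Y$ thus define a smooth 4-fold containing
$D$. In this 4-fold, $D$ is given by two coordinates $x',x''$, and $Y$ by
an equation
\begin{equation}\label{eq!node}
x'g=x''f.
\end{equation}
The scheme \eqref{eq!four} is then $f=g=0$ in $D$. Since it is a reduced
point, $x',x'',f,g$ are local coordinates, and $Q$ is a node. \QED

\subsection{Unprojection}\label{s!unproj}
Let $Y$ be general in a format that works. Its graded ring $R$ is
Gorenstein and normal, and $\omega_Y=\Oh(-1)$ by \eqref{eq!adj}, while
$\omega_D=\Oh(-1-r)$. We use the Kustin--Miller theorem \cite{KM} in the
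form of \cite{PR}, Lemma~1.1, Theorem~1.5 and Section~2.4. The module
$\Hom(I_D,R)/R$ is free over $R/I_D$, based by an injective homomorphism
$x_i\mapsto g_i$ of degree $r$. The ring
\[
R'=R[s]/(sx_i-g_i),\qquad\deg s=r,
\]
is Gorenstein, and $s$ is a nonzerodivisor in it. Put $X=\Proj R'$. Since
$R'/(s)=R/(g_i)$ and $(g_i)\cong I_D(-r)$, the Hilbert series of $X$ is
\eqref{eq!hilb}.

We examine the map of affine cones $\Spec R'\to\Spec R$.
\begin{itemize}
\item Away from $D$ it is an isomorphism.

\item At a smooth point on $D$, the ideal $I_D$ is principal and $s$ has a
simple pole. Some $g_i$ is then a unit, and the fibre is empty.

\item At a node \eqref{eq!node}, an affine change of $s$ turns the
equations into $sx'=f$, $sx''=g$. These define a smooth variety, and the
fibre is an affine line.

\item Over the vertex lies the $s$-axis, giving a point $P\in X$. Linear
terms of $g_i$ have weight $>c_i$, so where $s\ne0$ on this axis, the
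matrix $\partial(sx_i-g_i)/\partial x_j$ is triangular and invertible.
Hence $P$ is a quasismooth point $\frac1r(1,a,b)$ with local coordinates
$x,y,z$.
\end{itemize}
Thus $X$ is quasismooth with Type~I centre $P$. If $Y$ has $n$ nodes, then
$X$ is the disjoint union of $Y\setminus D$, of $P$ and of $n$ affine
lines.

Let $Y'$ be defined by a general matrix with no format imposed. It is
quasismooth, by (K3) along $x=0$ and by Bertini's theorem elsewhere.
Passing from $Y'$ to $Y$ collapses $n$ three-spheres, so the Euler numbers
satisfy $e(Y)=e(Y')+n$. Therefore
\begin{equation}\label{eq!euler}
e(X)=e(Y)-3+1+n=e(Y')+2n-2.
\end{equation}

\subsection{Proof of Theorem~\ref{th!main}}
By Proposition~\ref{p!nodes} and \ref{s!unproj}, all that remains of (I) is
to identify the orbifold points and the canonical class. A point of $Y$
with nontrivial stabiliser lies on $S$. This surface is smooth and
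connected, and has trivial generic stabiliser, because $a,b$ are coprime.
It also has $\omega_S\cong\Oh_S$. So the stabiliser acts on its tangent
plane faithfully and with determinant~1. As $x$ has weight~1, the point has
the terminal type $\frac1m(1,j,-j)$ with $j$ coprime to $m$. The orbifold
points of $X$ are $P$ and those of $Y\setminus D$, so they are isolated and
terminal. The equality $-K=\Oh(1)$ holds on $Y$. It therefore holds on $X$,
where the complement of $Y\setminus D$ has codimension $\ge2$.

For (II), Lemma~\ref{l!count} below shows that inequivalent formats have
different $n$, and \eqref{eq!euler} then gives different Euler numbers.
Finally, the quasismooth members of an irreducible component of the Hilbert
scheme form a connected smooth family of compact orbifolds, so they all
have the same Euler number. Thus the Tom and the Jerry lie in different
components. \QED

\section{Number of nodes}\label{s!nodes}
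Put $\ga=-w_i^2$ for Tom$_i$. For Jer$_{ij}$ put
$\ga=w_kw_l+w_kw_m+w_lw_m$, where $k,l,m$ are the other three indices.

\begin{lem}\label{l!count}
For a format that works, the number of nodes is
\begin{equation}\label{eq!n}
n=\frac{r^2+\si^2+\sum w_i^2-\sum c_i^2+2\ga}{2ab}.
\end{equation}
Inequivalent formats give different values of $n$.
\end{lem}

\paragraph{Proof} At a zero of $M$, the 3-fold $Y$ would have embedding
dimension~6. So $M$ has rank~2 along $D$, and its image in \eqref{eq!res}
is a subbundle $\sU\subset\bigoplus\Oh_D(w_i-\si)$. For Tom$_i$ it is
$\Oh(w_i-\si)\oplus\Oh(-w_i-\si)$. For Jer$_{ij}$ it is the kernel of the
surjection
\[
\Oh(w_k-\si)\oplus\Oh(w_l-\si)\oplus\Oh(w_m-\si)\to\Oh(w_k+w_l+w_m-\si)
\]
given by the three free entries. In both cases
$c(\sU)=(1-\si h)^2+\ga h^2$, where now $h=c_1(\Oh_D(1))$ and $h^2=1/ab$.

The derivatives of the Pfaffians give a map of bundles of ranks 3 and 4,
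\[
\Bigl(\bigoplus\Oh_D(w_i-\si)\Bigr)\big/\,\sU\to\bigoplus\Oh_D(-c_i).
\]
Its degeneracy scheme is $f=g=0$ in the notation of \eqref{eq!node}, so it
is the reduced set of nodes. By Porteous' formula, $n$ is the degree~2 part
of
\[
\frac{\bigl((1-\si h)^2+\ga h^2\bigr)\prod(1-c_ih)}
{\prod\bigl(1-(\si-w_i)h\bigr)}.
\]
Expanding this and using \eqref{eq!adj} gives \eqref{eq!n}.

Only $\ga$ depends on the format. For Tom$_i$ it is $\le0$ and determines
$w_i$. For a Jerry it is $>0$ and determines the three weights
$w_k,w_l,w_m$, by (D). \QED

In particular, Jer$_{45}$ has exactly $(w_1+w_2)(w_1+w_3)/ab=d_{12}d_{13}/ab$
more nodes than Tom$_1$.

\section{The table of numerical cases}\label{s!table}
Projection replaces the point $\frac1r(1,a,b)$ of the basket by
$\frac1a(1,b,-b)$ and $\frac1b(1,a,-a)$, where points of index~1 are
ignored. So every numerical case gives one of the 69 Pfaffian families
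together with a coprime pair $a,b$, such that $1,a,b$ occur among its
ambient weights and these two points occur in its basket. The table lists
all such pairs. It was compiled by hand from this rule, and not copied from
the online table of \cite{BKR}. The rule has exactly 162 solutions, giving
115 series \eqref{eq!hilb}, so its solutions are the numerical cases. (Two
incidental counts differ from the discussion in \cite{BKR}, 3.4. We find 66
target families, or 67 with $Y_{2,2,2}$, and three of them have five
candidate planes.) The 69 families can themselves be recovered by hand: the
same rule applied to the 85 codimension~2 families of \cite{Fl} gives 64 of
them, and the other five are listed in \cite{BF}.

The first column gives the numbers $2w_i$ in increasing order, and the last
is a running total. The middle column has items
\[
d_{12}d_{13}d_{23}\,.\,d_{14}d_{24}d_{34}\,.\,d_{15}d_{25}d_{35}\,.\,d_{45}
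\quad(ab/c_1c_2c_3c_4),
\]
with one character for each number and \texttt{A}, \texttt{B}, \texttt{C}
standing for $10,11,12$. Cases with the same matrix of degrees share a
bracket. Properties (A)--(C) are read from each item as in
Section~\ref{s!exa}; the two middle groups are the columns of the Jerry
core. Property (D) depends only on the first column. The function in (D) is
strictly increasing in each weight, so with the weights in increasing order
one only has to compare the triples of positions $125$ with $134$, $145$
with $235$, and $234$ with each of $125$, $135$, $145$.

{\footnotesize
\begin{longtable}{l>{\raggedright\arraybackslash}p{9.8cm}r}
$2w$ & degrees and cases & \\ \hline \endhead
1,1,1,1,3 & \T{111.111.222.2}{11/1112} \T{122.112.112.1}{12/1111} & 2\\[2pt]
0,2,2,2,2 & \T{112.122.122.2}{11/1122} \T{121.212.212.2}{12/1112} & 4\\[2pt]
1,1,1,3,3 & \T{111.222.222.3}{11/1123, 11/1222} \T{122.112.223.2}{12/1212}
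 \T{232.212.212.1}{13/1121} & 8\\[2pt]
0,2,2,2,4 & \T{112.122.233.3}{11/1223} \T{121.212.323.3}{12/1213}
 \T{132.213.213.2}{13/1122} \T{233.112.223.1}{23/1211} & 12\\[2pt]
2,2,2,2,2 & \T{222.222.222.2}{11/2222$^*$, 12/2212} & 14\\[2pt]
1,1,3,3,3 & \T{212.232.232.3}{11/2223} \T{122.223.223.3}{12/2213}
 \T{232.212.323.2}{13/1222, 23/1212} & 18\\[2pt]
0,2,2,4,4 & \T{112.233.233.4}{11/1234, 11/2233} \T{123.123.234.3}{12/2313}
 \T{132.213.324.3}{13/1223} \T{242.313.313.2}{14/1132}
 \T{231.312.423.3}{23/1213} & 24\\[2pt]
1,1,3,3,5 & \T{212.232.343.4}{11/2234} \T{122.223.334.4}{12/2314, 12/2332}
 \T{133.224.224.3}{13/2223} \T{243.213.324.2}{14/1232}
 \T{234.234.123.2}{23/3212} & 30\\[2pt]
0,2,2,4,6 & \T{112.233.344.5}{11/2235, 11/3342} \T{121.323.434.5}{12/2315}
 \T{132.213.435.4}{13/1324} \T{143.214.325.3}{14/1233}
 \T{453.312.423.1}{25/1231} \T{345.123.234.1}{34/2311} & 37\\[2pt]
2,2,2,4,4 & \T{222.333.333.4}{12/3332}
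 \T{233.334.223.3}{13/3223, 23/3213} & 40\\[2pt]
1,3,3,3,5 & \T{223.233.344.4}{12/3234} \T{232.434.323.4}{13/3224, 23/3214}
 \T{243.324.324.3}{14/2233} \T{344.223.334.2}{34/2312} & 45\\[2pt]
0,2,4,4,6 & \T{213.243.354.5}{11/2345} \T{123.234.345.5}{12/3415, 12/3235}
 \T{132.324.435.5}{13/2325} \T{253.314.425.3}{15/1243, 25/1233}
 \T{231.534.423.5}{23/3215} \T{354.213.435.2}{35/1322} & 53\\[2pt]
2,2,4,4,4 & \T{233.334.334.4}{13/3324}
 \T{343.323.434.3}{14/2333, 34/2313} & 56\\[2pt]
1,3,3,5,5 & \T{223.344.344.5}{12/4235, 12/4433}
 \T{234.234.345.4}{13/3424, 23/3414} \T{243.324.435.4}{14/2334}
 \T{353.424.424.3}{15/2243} \T{342.423.534.4}{34/2314} & 63\\[2pt]
2,2,4,4,6 & \T{323.343.454.5}{12/4335} \T{233.334.445.5}{13/3425, 23/3415}
 \T{354.324.435.3}{15/2343} & 67\\[2pt]
0,2,4,6,6 & \T{134.235.346.5}{13/3425} \T{143.325.436.5}{14/2335}
 \T{341.523.634.5}{34/2315} \T{352.413.635.4}{35/1324} & 71\\[2pt]
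1,3,3,5,7 & \T{223.344.455.6}{12/4354} \T{243.324.546.5}{14/2435}
 \T{254.436.325.4}{15/3244, 25/3234} \T{234.234.456.5}{23/3245}
 \T{654.543.432.2}{35/4322} \T{456.234.345.2}{45/3412} & 78\\[2pt]
0,2,4,6,8 & \T{213.465.354.7}{11/6543}
 \T{123.345.456.7}{12/2537, 12/4337, 12/4553} \T{132.435.546.7}{13/3427}
 \T{154.326.437.5}{15/2345} \T{264.315.537.4}{16/1354}
 \T{231.534.645.7}{23/3417} \T{253.314.647.5}{25/1435}
 \T{473.514.625.3}{27/1253} \T{675.423.534.1}{37/2341} & 89\\[2pt]
1,3,5,5,7 & \T{324.354.465.6}{12/3456} \T{234.345.456.6}{13/4526, 23/4543}
 \T{364.425.536.4}{16/2354} \T{234.456.345.6}{23/5416}
 \T{342.534.645.6}{34/3452} & 95\\[2pt]
0,2,4,6,10 & \T{132.435.657.8}{13/3528} \T{143.325.658.7}{14/2537}
 \T{684.513.735.2}{38/1352} & 98\\[2pt]
2,4,4,6,6 & \T{345.345.456.5}{14/4535} \T{354.546.435.5}{15/4345, 35/4325}
 \T{435.465.354.5}{23/3545} \T{453.534.645.5}{25/3435, 45/3415} & 104\\[2pt]
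3,3,5,5,7 & \T{344.445.556.6}{14/4536} \T{465.435.546.4}{16/3454}
 \T{456.456.345.4}{25/5434} & 107\\[2pt]
2,4,4,6,8 & \T{334.566.455.7}{13/6554} \T{354.435.657.6}{15/3546}
 \T{365.436.547.5}{16/3455} \T{433.665.554.7}{23/3547}
 \T{675.534.645.3}{27/3453} \T{567.345.456.3}{56/4513} & 113\\[2pt]
1,3,5,7,9 & \T{324.576.465.8}{12/7654} \T{375.426.648.5}{17/2465}
 \T{234.567.456.8}{23/3548, 23/6545} \T{256.458.347.6}{25/5436}
 \T{357.246.468.5}{35/4625} \T{687.546.435.2}{38/4352}
 \T{876.654.543.2}{47/5432} & 121\\[2pt]
0,2,6,8,10 & \T{143.547.658.9}{14/4539} \T{165.438.549.7}{16/3457}
 \T{897.534.645.1}{49/3451} & 124\\[2pt]
2,4,6,6,8 & \T{435.465.576.7}{13/6457} \T{345.456.567.7}{14/5637, 34/5617}
 \T{475.536.647.5}{17/3465, 27/3455} \T{453.756.645.7}{25/5437}
 \T{576.435.657.4}{57/3524} & 131\\[2pt]
0,4,6,8,10 & \T{275.538.649.7}{27/3457} \T{495.738.627.5}{29/3275} & 133\\[2pt]
3,5,5,7,9 & \T{465.546.768.7}{16/4657} \T{476.658.547.6}{17/5466, 47/5436}
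 \T{645.564.786.7}{34/6457$^\dagger$}
 \T{678.456.567.4}{37/5644, 67/5614} & 139\\[2pt]
2,4,6,8,10 & \T{435.687.576.9}{13/8756, 23/5749} \T{486.537.759.6}{18/3576}
 \T{695.736.847.5}{29/3475} \T{345.567.678.9}{34/2759, 34/6755}
 \T{354.768.657.9}{35/6574} \T{457.689.356.7}{45/3567} & 147\\[2pt]
3,5,7,7,9 & \T{456.567.678.8}{15/6748} \T{586.647.758.6}{18/4576} & 149\\[2pt]
2,4,6,8,12 & \T{6A8.759.537.4}{3A/5374} & 150\\[2pt]
0,4,6,10,14 & \T{AC8.735.957.2}{5C/3572} & 151\\[2pt]
3,5,7,9,11 & \T{546.798.687.A}{14/9876, 54/5876} \T{597.648.86A.7}{19/4687}
 \T{478.67A.569.8}{27/7658} \T{9A8.756.867.4}{3A/5674}
 \T{896.A78.745.6}{49/7456} & 157\\[2pt]
4,6,8,10,12 & \T{6A8.759.97B.8}{1A/5798} \T{8B7.958.A69.7}{2B/5697}
 \T{9BA.879.768.5}{3B/7685} \T{A68.795.9B7.8}{56/9578} & 161\\[2pt]
5,7,9,11,13 & \T{7B9.86A.A8C.9}{1B/68A9} & 162\\ \hline
\end{longtable}}

\end{document}
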